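\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\cut}{\partial}
\newcommand{\bis}{\operatorname{bis}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\title{Exponentially sharp circular flow bounds\\ for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li and Li bounded the circular flow number of an odd-regular graph from below in terms of its maximum bisection. For a random $d$-regular graph of large odd degree, we prove that the flow number asymptotically almost surely exceeds their bound by $(2\cdot3^{-3/4}+o_d(1))^d$. The best previous estimate of this excess, due to Jafari, was $O(d^{-2})$. At every odd degree $d\ge5$ the excess is bounded away from zero. We also prove that the threshold for orientations with outdegrees in $\{p,d-p\}$ equals the bisection threshold for all but $O(\sqrt D)$ degrees $d\le D$; the two were known to differ by at most one. The main step is a cavity argument producing a nearly maximum bisection whose local fields have essentially binomial tails.
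\end{abstract}

\section{Introduction}\label{sec:intro}

Jafari \cite[Theorems~1.2 and~1.4]{J} proved that the circular flow number of a random regular graph of odd degree $d\ge5$ stays a fixed distance below $2+4/(d-1)$, and that for large $d$ it lies within $O(d^{-2})$ of a lower bound given by the maximum bisection. We show that the distance from this lower bound is exponentially small in $d$, and we find the exponent.

For $d\equiv1\pmod4$, the bound $2+4/(d-1)$ is the one predicted by Jaeger's circular flow conjecture. Its validity for random regular graphs was established by Alon and Pra\l{}at \cite{AP} at large degree, by Pra\l{}at and Wormald \cite{PW} at degree five, by Delcourt, Huq and Pra\l{}at \cite{DHP} at degree nine, and by Greenhill, Isaev and Lewis \cite{GIL} and Li, Li and Liu at degrees thirteen and seventeen. Jafari \cite[Theorem~1.1]{J} settled all degrees. Li and Li found that the large-degree asymptotics of the flow number are governed by the maximum bisection, which had been estimated by Dembo, Montanari and Sen \cite{DMS}. We quote the results of Li and Li, and of Li, Li and Liu, from \cite[Section~1]{J}.

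We follow the notation of \cite{J}. The graph $G_{n,d}$ is uniform among simple $d$-regular graphs on $V=[n]$. The degree is fixed, $n\to\infty$ through even values, and a.a.s.\ means with probability tending to one. The symbols $o(1)$ and $o(n)$ refer to this limit, while $o_d(1)$ refers to a subsequent limit $d\to\infty$. Constants implied by $O(\cdot)$ are absolute once $n$ is large in terms of $d$; those implied by $O_d(\cdot)$ may depend on $d$. We use natural logarithms and write $x_+=\max\{x,0\}$.

A signing is a vector $\sigma\in\{-1,1\}^V$. Put $\sigma(S)=\sum_{v\in S}\sigma_v$, and let $\Omega$ be the set of balanced signings, those with $\sigma(V)=0$. Let $\cut(S)$ be the set of edges leaving $S$, and put
\[
 Q_G(\sigma)=|\cut(\sigma^{-1}(1))|,\qquad
 \bis(G)=\max_{\sigma\in\Omega}Q_G(\sigma),\qquad c(G)=\bis(G)/n.
\]
By Huang \cite[Theorem~3.1]{H} and concentration, $c(G_{n,d})$ converges in probability to a constant $b_d$; see also \cite[Theorem~1.1]{AL}. The circular flow number $\phi(G)$ is the infimum of the $r\ge2$ for which some orientation of $G$ carries a circulation with values in $[1,r-1]$. Li and Li proved that $\phi(G)\ge2+2/(2c(G)-1)$ for loopless graphs of odd degree $d\ge3$; see \cite[equation~(1.2)]{J}. Define
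\[
 \kappa=\tfrac34\log3-\log2=0.1308\ldots,\qquad e^{-\kappa}=2\cdot3^{-3/4}=0.8773\ldots.
\]

\begin{theorem}\label{main:flow}
There are absolute constants $C,d_0$ such that, for every fixed odd $d\ge d_0$, a.a.s.
\begin{equation}\label{eq:flow}
 e^{-\kappa d-C\sqrt d}\le\phi(G_{n,d})-\left(2+\frac2{2c(G_{n,d})-1}\right)\le e^{-\kappa d+Cd^{7/8}}.
\end{equation}
For every fixed odd $d\ge5$, the middle expression is a.a.s.\ at least a positive constant depending only on $d$.
\end{theorem}

In particular, for large odd $d$, the supremum of the constants $\varepsilon_d$ for which $\phi(G_{n,d})<2+4/(d-1)-\varepsilon_d$ a.a.s.\ is
\[
 \frac4{d-1}-\frac2{2b_d-1}-e^{-\kappa d+O(d^{7/8})}.
\]
Thus the optimal gaps in \cite[Theorems~1.1 and~1.2]{J} are determined by $b_d$ up to an error whose exponential order is known. We have not computed $d_0$, and we do not improve the numerical upper bounds of \cite{J} at small degrees.

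\subsection{The loss in the cut ratio}

Flows and orientations are both controlled by the cut ratio
\[
 q^*(G)=\max_{\sigma\in\Omega}\ \min_{\sigma(S)\ne0}\frac{|\cut(S)|}{|\sigma(S)|}.
\]
Taking $S=\sigma^{-1}(1)$ shows that $q^*(G)\le2c(G)$. We call the difference the loss.

\begin{theorem}\label{main:loss}
There are absolute constants $C,d_0$ such that, for every fixed $d\ge d_0$, a.a.s.
\[
 e^{-\kappa d-C\sqrt d}\le2c(G_{n,d})-q^*(G_{n,d})\le e^{-\kappa d+Cd^{7/8}}.
\]
For every fixed $d\ge3$ there is $\delta_d>0$ such that a.a.s.\ the loss is at least $\delta_d$.
\end{theorem}

At large degree, Jafari \cite[Theorem~5.1 and Corollary~5.3]{J} bounded the loss by any constant greater than $\ell_{\rm P}\approx0.1817$. He also showed that his joint first-moment count cannot pass this constant \cite[Proposition~5.5]{J}. The last assertion of Theorem~\ref{main:loss}, and hence that of Theorem~\ref{main:flow}, uses the preprint of Aronow and Lopatto \cite{AL}. The other assertions do not.

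\subsection{The orientation threshold}

A $p$-orientation of a $d$-regular graph is one whose outdegrees all equal $p$ or $d-p$. Let $p_{\rm or}(G)$ be the least $p\ge1$ for which $G$ has one. Greenhill, Isaev and Lewis \cite[Section~1.1]{GIL} introduced two thresholds: $p^*(d)$ is the least $p\ge1$ for which $G_{n,d}$ a.a.s.\ has a $p$-orientation, and $p_{\rm bis}(d)$ is the least $p\ge1$ for which a.a.s.\ $c(G_{n,d})\ge d/2-p$. They conjectured that $p^*(d)-p_{\rm bis}(d)\in\{0,1\}$, and Jafari \cite[Theorem~1.3]{J} proved this. We show that the difference is almost always zero.

\begin{theorem}\label{main:threshold}
For all but at most $10\sqrt D+O(1)$ integers $3\le d\le D$, we have
\[
 p^*(d)=p_{\rm bis}(d)=\lceil d/2-b_d\rceil,
\]
and a.a.s.\ $p_{\rm or}(G_{n,d})=\lceil d/2-c(G_{n,d})\rceil$.
\end{theorem}

\subsection{The argument}

The local field of a vertex is its number of crossing edges minus its number of other edges. Moving one vertex of field $h$ across a bisection lowers the cut by $h$ and the imbalance $\sigma(S)$ by one. The loss therefore comes from vertices whose field exceeds $2c\approx d/2$. If the signs of the neighbours were independent, these vertices would have density about $e^{-\kappa d}$.

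The difficulty is that the bisection is chosen after the graph is seen. Resampling the edges at one vertex changes every cut by $O(d)$, so we must control all bisections within $O(d)$ of the optimum. We perturb the objective by an amount independent of $n$. In the perturbed problem, the best bisections giving opposite signs to a specified vertex rarely have close values. It follows that the nearly optimal bisections can change the sum of $d$ randomly chosen signs by only $O(d^{7/8})$ on average. A martingale inequality then recovers the binomial tail.

Several ingredients have familiar sources. Telescoping cavity increments are used as in Aizenman, Sims and Starr \cite{ASS}. Averaging over a negligible perturbation to gain stability is a standard spin-glass device; see \cite{GG}. Local resampling by switchings appears in \cite{BKY}. The spectral treatment of sets far from a bisection side is taken from the proof of \cite[Theorem~5.1]{J}.

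Section~\ref{sec:flows} states the local-field estimate and derives the upper bounds. Section~\ref{sec:cavity} proves that estimate, and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:threshold} proves Theorem~\ref{main:threshold}.

\section{Circular flows from small local fields}\label{sec:flows}

We use the following consequence of the criteria of Hakimi and Hoffman.

\begin{lemma}[{\cite[Lemma~2.1]{J}}]\label{lem:criterion}
Let $G$ be a simple $d$-regular graph of even order, with $d\ge3$. Then
$p_{\rm or}(G)=\max\{1,\lceil(d-q^*(G))/2\rceil\}$. If $d\ge5$ is odd, then
\[
 \phi(G)\ge2+\frac2{\max\{q^*(G),d/3\}-1},
\]
with equality when $q^*(G)>d/3$.
\end{lemma}

Let $A$ be the adjacency matrix of a $d$-regular multigraph on $V$, a loop contributing two to the diagonal. The energy and the local fields of a signing are
\[
 H(\sigma)=-\tfrac12\sigma^\top A\sigma,\qquad h_v(\sigma)=-\sigma_v(A\sigma)_v.
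\]
Thus $Q(\sigma)=dn/4+H(\sigma)/2$ and $\sum_vh_v(\sigma)=2H(\sigma)$. For $T\subseteq V$, let $\sigma_T$ agree with $\sigma$ on $T$ and vanish elsewhere. Let $\tau=\sigma-2\sigma_T$, and let $S=\tau^{-1}(1)$. Expanding the quadratic form gives
\begin{equation}\label{eq:flip}
 |\cut(S)|=Q(\tau)=Q(\sigma)-\sum_{v\in T}h_v(\sigma)-\sigma_T^\top A\sigma_T.
\end{equation}
If $\sigma$ is balanced, then also $\sigma(S)=n/2-|T|$.

For each $d\ge3$, fix $\rho$ with $2\sqrt{d-1}<\rho<\min\{2\sqrt d,d\}$. By Friedman's theorem \cite{F}, a.a.s.\ all eigenvalues of $G_{n,d}$ on the orthogonal complement of the constants lie in $[-\rho,\rho]$. We call this the spectral event. On it, $H(\tau)\le\rho n/2$ for every signing. Together with averaging over bisections, this gives
\begin{equation}\label{eq:crange}
 d/2\le2c(G_{n,d})\le(d+\rho)/2.
\end{equation}

The rate function for a sum of independent uniform signs is
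\[
 I(r)=\tfrac{1+r}2\log(1+r)+\tfrac{1-r}2\log(1-r),\qquad I(1/2)=\kappa.
\]

\begin{proposition}[The local-field estimate]\label{prop:fields}
There are absolute constants $C_1,d_1$ with the following property. Fix $d\ge d_1$ and $0<r<1$, and put $\theta=rd+C_1d^{7/8}$. Then a.a.s.\ $G_{n,d}$ has a balanced signing $\sigma$ with
\[
 Q(\sigma)-\sum_{v\in V}(h_v(\sigma)-\theta)_+\ge\bis(G_{n,d})-9de^{-dI(r)}n.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main:loss}]
Choose $r=1/2-O(d^{-1/8})$ so that $\theta=d/2-7\sqrt d$, and put
\begin{equation}\label{eq:ell}
 \ell_d=18de^{-dI(r)}=e^{-\kappa d+O(d^{7/8})}.
\end{equation}
Work on the spectral event, with $\sigma$ from Proposition~\ref{prop:fields}, and put $c=c(G_{n,d})$ and $q=2c-\ell_d$. For large $d$,
\begin{equation}\label{eq:q}
 Q(\sigma)-\sum_v(h_v(\sigma)-\theta)_+\ge qn/2,\qquad q\ge\theta+6\sqrt d.
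\end{equation}
By complementation it suffices to prove $|\cut(S)|\ge q\sigma(S)$ when $\sigma(S)>0$. Let $\tau$ be the signing with positive side $S$, and let $T$ be the set on which $\tau$ and $\sigma$ differ. Put $a=|T|/n$, so that $\sigma(S)=(1/2-a)n$ and $|\tau(V)|\le2an$. The eigenvalue bound gives
\[
 |\cut(S)|\ge\frac{d-\rho}4\left(n-\frac{\tau(V)^2}n\right)\ge(d-\rho)(1/2+a)\,\sigma(S).
\]
If $(d-\rho)a\ge\rho$, this is at least $(d+\rho)\sigma(S)/2\ge q\sigma(S)$.

Otherwise $da\le2\rho$ for large $d$, and hence
\[
 \sigma_T^\top A\sigma_T\le d|T|^2/n+\rho|T|\le6\sqrt d\,|T|.
\]
Now \eqref{eq:flip} and \eqref{eq:q} give
\[
 |\cut(S)|\ge Q(\sigma)-\sum_{v\in T}(h_v(\sigma)-\theta)_+-(\theta+6\sqrt d)|T|\ge q(n/2-|T|)=q\sigma(S).
\]
Thus a.a.s.\ $q^*(G_{n,d})\ge2c-\ell_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:flow}, assuming Theorem~\ref{main:loss}]
For large odd $d$ we have a.a.s.\ $q^*\ge d/2-1>d/3$. Lemma~\ref{lem:criterion} then gives
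\[
 \phi-2-\frac2{2c-1}=\frac{2(2c-q^*)}{(q^*-1)(2c-1)}.
\]
The denominator lies between $2$ and $d^2$, so \eqref{eq:flow} follows after increasing $C$. For any odd $d\ge5$, a.a.s.\ $\max\{q^*,d/3\}\le2c-\min\{\delta_d,d/6\}$. The inequality in Lemma~\ref{lem:criterion} gives the last assertion.
\end{proof}

\section{The cavity argument and the local-field estimate}\label{sec:cavity}

\subsection{Pairings and switchings}

Attach $d$ points to each vertex and let $\Pi$ be a uniform perfect matching of the $dn$ points. The resulting multigraph is simple with probability bounded away from zero, and is then distributed as $G_{n,d}$ \cite[Section~2.2]{W}. For a point $x$, write $\bar x$ for its partner and $\sigma_x$ for the sign of its vertex. Unless stated otherwise, ties between maximizers are broken by a fixed ordering of the signings.

A switching replaces two pairs by two other pairs on the same four points. If a switching changes a random variable $X$ by at most $L$, then
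\[
 \Pr(|X-\E X|\ge s)\le2\exp(-s^2/(dnL^2))
\]
by \cite[Theorem~2.19]{W}. Call $X$ Lipschitz if this holds with $L=O_d(1)$. Such a variable is a.a.s.\ $\E X+o(n)$, also after conditioning on simplicity. In particular, if $X\le an$ with probability bounded away from zero, then a.a.s.\ $X\le an+o(n)$.

To \emph{force} the pair $\{x,z\}$ is to replace $\{x,\bar x\},\{z,\bar z\}$ by $\{x,z\},\{\bar x,\bar z\}$, doing nothing if $z=\bar x$. If $x$ is fixed and $z$ is an independent uniform point other than $x$, the resulting pairing is again uniform. Indeed, each pairing arises from exactly $dn-1$ choices of $(\Pi,z)$, one for each possible former partner of $x$.

\begin{lemma}\label{lem:rebalance}
Fix $d\ge3$. In the pairing model, a.a.s.\ every signing $\tau$ satisfies
\[
 H(\tau)\le\sqrt d\,n,\qquad H(\tau)\le\max_\Omega H+2\sqrt d\,|\tau(V)|.
\]
\end{lemma}

\begin{proof}
The variable $\max_\tau H(\tau)+\tr A$ is Lipschitz. It is at most $\rho n/2$ when the graph is simple and the spectral event holds. Hence it is a.a.s.\ at most $\sqrt d\,n$; assume this. Suppose that $\tau(V)>0$, the other case being symmetric. Then
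\[
 \sum_{v:\tau_v=1}h_v(\tau)=H(\tau)-\tfrac d2\tau(V)\le H(\tau),
\]
so some positive vertex has $h_v(\tau)+A_{vv}\le2\sqrt d$. By \eqref{eq:flip}, changing its sign lowers $H$ by at most $4\sqrt d$. It lowers $\tau(V)$ by two. Repeat until the signing is balanced.
\end{proof}

\subsection{A perturbed energy}

For the rest of this section $d$ is large, and
\[
 m=\lfloor\sqrt d\rfloor,\qquad\lambda=d^{1/8}.
\]
Fix disjoint sets $W_+,W_-$ of $2d$ vertices each, with union $W$. List the points of $W_+$ vertex by vertex as $x_1,\ldots,x_{2d^2}$, and those of $W_-$ as $y_1,\ldots,y_{2d^2}$. Let $H_0(\sigma)$ be the sum of $-\sigma_x\sigma_{\bar x}$ over the pairs not meeting $W$. For $0\le t\le d^2$, put
\[
 H_t(\sigma)=H_0(\sigma)+\sum_{j\le t}(\sigma_{\bar x_j}-\sigma_{\bar y_j}),\qquad
 \Sigma_t(\sigma)=\sum_{j>t}(\sigma_{\bar x_j}+\sigma_{\bar y_j}).
\]
We have $|H_t-H|\le6d^2$. Each pair contributes at most two in absolute value to $H_t(\sigma)$, so a switching changes $H_t(\sigma)$ by at most eight.

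In the next two lemmas, fix a vertex $u\notin W$ and a deterministic function $P:\Omega\to[-\lambda d,\lambda d]$. All estimates are uniform in $u$ and $P$. Put $\Omega_\pm=\{\sigma\in\Omega:\sigma_u=\pm1\}$. Let $Z$ be the set of points at $W\cup\{u\}$, and let $\mathcal I$ be the event that no pair lies inside $Z$. It has probability $1-O_d(1/n)$. Given $\mathcal I$ and the pairs not meeting $Z$, the map $x\mapsto\bar x$ is a uniform bijection from $Z$ onto the other unpaired points. Write $\E'$ for expectation conditional on $\mathcal I$. Let $\sigma^t$ maximize $H_t+P$ on $\Omega_-$, and put
\[
 \Phi(t)=\E'\max_{\Omega_-}(H_t+P).
\]

\begin{lemma}\label{lem:budget}
For all sufficiently large $n$ and all $0\le t\le d^2$,
\[
 0\le\Phi(t)-\Phi(0)\le30d^{3/2},\qquad\E'|\Sigma_t(\sigma^t)|\le30d^{3/2}.
\]
\end{lemma}

\begin{proof}
Exchanging $\bar x_j$ and $\bar y_j$ for all $j\le t$ preserves the conditional law and $\sigma^0$, and negates $H_t-H_0$. Evaluation at $\sigma^0$ therefore gives $\Phi(t)\ge\Phi(0)$.

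For an upper bound, assume $\mathcal I$ and the conclusion of Lemma~\ref{lem:rebalance}. Given $\sigma\in\Omega$, choose $\epsilon=\pm1$ with $\epsilon\Sigma_t(\sigma)\ge0$. Let $\tau$ agree with $\sigma$ outside $W$. If $v\in W_\pm$ and all its points have index at most $t$, put $\tau_v=\mp1$. At the other vertices of $W$, put $\tau_v=-\epsilon$. For a point $x$ at $v\in W$, the coefficient of $\sigma_{\bar x}$ in $H(\tau)$ is $-\tau_v$. This agrees with its coefficient in $H_t(\sigma)+\epsilon\Sigma_t(\sigma)$, except at fewer than $d$ points of one vertex. Since $|\tau(V)|\le8d$,
\[
 H_t(\sigma)+|\Sigma_t(\sigma)|\le H(\tau)+2d\le\max_\Omega H+16d^{3/2}+2d.
\]
The left side never exceeds $\max_\Omega H+O(d^2)$, so the failure event in Lemma~\ref{lem:rebalance} contributes $o(1)$ to the expectation. Hence
\begin{equation}\label{eq:budget-upper}
 \Phi(t)+\E'|\Sigma_t(\sigma^t)|\le\E'\max_\Omega H+16d^{3/2}+2d+\lambda d+o(1).
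\end{equation}

For a lower bound, choose $\sigma^*$ uniformly among the maximizers of $H$ on $\Omega$. Symmetry between the vertices and Lemma~\ref{lem:rebalance} give
\[
 \E h_v(\sigma^*)=\frac2n\E\max_\Omega H\le2\sqrt d+o(1)\qquad(v\in V).
\]
The fields are bounded by $d$, so the same estimate holds for $\E'$. On $\mathcal I$ we have $H_0(\pm\sigma^*)=\max_\Omega H-\sum_{v\in W}h_v(\sigma^*)$, and one of $\pm\sigma^*$ lies in $\Omega_-$. Thus
\[
 \Phi(0)\ge\E'\max_\Omega H-8d^{3/2}-\lambda d-o(1).
\]
Subtracting this from \eqref{eq:budget-upper} bounds the sum of the two nonnegative quantities in the lemma by $30d^{3/2}$.
\end{proof}

\subsection{The energy gap at one vertex}

From now on, $t$ is uniform on $\{m,2m,\ldots,Lm\}$, where $L=\lfloor d^2/m\rfloor$, and is independent of the pairing.

\begin{lemma}\label{lem:gap}
Put $X_\pm=\max_{\Omega_\pm}(H_t+P)$. Then $\Pr(|X_+-X_-|\le2\lambda)=O(d^{-1/8})$.
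\end{lemma}

\begin{proof}
We may condition on $\mathcal I$ throughout. Let $z_1,\ldots,z_d$ be the points of $u$, and let $H^\bullet$ be the contribution of the pairs not meeting $Z$. On $\Omega_\pm$,
\begin{equation}\label{eq:coefficients}
 H_t(\sigma)=H^\bullet(\sigma)\mp\sum_{i\le d}\sigma_{\bar z_i}+\sum_{j\le t}(\sigma_{\bar x_j}-\sigma_{\bar y_j}).
\end{equation}
Call the multiplier of $\sigma_{\bar x}$ the coefficient of the point $x\in Z$. For $i\le m$, the points $z_i,y_i$ have equal coefficients on $\Omega_+$ and opposite coefficients on $\Omega_-$. We will exchange their partners, which moves $X_-$ and leaves $X_+$ fixed.

On $\Omega_-$ define
\[
 K(\sigma)=H_t(\sigma)+P(\sigma)-\sum_{i\le m}(\sigma_{\bar z_i}-\sigma_{\bar y_i}).
\]
Let $\hat\sigma$ maximize $K$, and put $\xi_i=\hat\sigma_{\bar z_i}-\hat\sigma_{\bar y_i}$. Evaluation at $\hat\sigma$ shows that
\begin{equation}\label{eq:remainder}
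 X_-=\max K+\sum_{i\le m}\xi_i+R,\qquad R\ge0.
\end{equation}

\paragraph{The remainder.}
For a given $t$, the function $K$ has $d+t-m$ coefficients equal to $1$ and $t-m$ equal to $-1$. Its other $N=4d^2-2(t-m)\ge2d^2$ coefficients vanish. These are also the counts for $H_{t-m}+P$ on $\Omega_-$. Since the partners of $Z$ are uniformly arranged, the two functions have the same law, jointly with the set of partners of their zero-coefficient points. In particular, $\max K$ has mean $\Phi(t-m)$.

Exchanging $\bar z_i$ and $\bar y_i$ preserves $K$ and negates $\xi_i$, so $\xi_i$ has mean zero. Hence $R$ has mean $\Phi(t)-\Phi(t-m)$ for a given $t$. Averaging over $t$ and using Lemma~\ref{lem:budget}, we obtain
\[
 \E'R=\frac{\Phi(Lm)-\Phi(0)}L=O(1).
\]
Therefore $R>\lambda$ with probability $O(d^{-1/8})$.

\paragraph{The number of nonzero terms.}
Let $\mu$ be the average of $\hat\sigma$ over the partners of the $N$ zero-coefficient points of $K$. For a given $t$, the equality in law shows that $N\mu$ is distributed as $\Sigma_{t-m}(\sigma^{t-m})$. By Lemma~\ref{lem:budget}, $|\mu|>1/2$ with probability at most $30/\sqrt d$.

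Condition on $t$ and all pairs except those at these $N$ points. This determines $K$, $\hat\sigma$ and $\mu$. The points $\bar z_1,\bar y_1,\ldots,\bar z_m,\bar y_m$ form a uniform sample without replacement from the $N$ available partners. They can be coupled to an independent sample with failure probability at most $\binom{2m}2/N\le1/d$. For an independent sample, the number $J$ of nonzero $\xi_i$ is binomial with parameters $m$ and $(1-\mu^2)/2$. If $|\mu|\le1/2$, its mean is at least $3m/8$, and Chebyshev's inequality bounds the probability of $J<m/4$ by $16/m$. Altogether,
\[
 \Pr(J<m/4\mid\mathcal I)=O(d^{-1/2}).
\]

\paragraph{Anti-concentration.}
Now condition on $t$ and the whole pairing, except for the order within each of the $m$ sets $\{\bar z_i,\bar y_i\}$. This determines $K$, $\hat\sigma$ and $J$, and by \eqref{eq:coefficients} it determines $X_+$. The sum $\sum_i\xi_i$ is twice a sum of $J$ independent uniform signs. If $|X_+-X_-|\le2\lambda$ and $R\le\lambda$, then \eqref{eq:remainder} places this sum in the fixed interval
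\[
 [X_+-\max K-3\lambda,\ X_+-\max K+2\lambda].
\]
Each value of the sum has probability $O(J^{-1/2})$. When $J\ge m/4$, the interval therefore has probability $O(\lambda/\sqrt m)=O(d^{-1/8})$. Adding the three bounds proves the lemma.
\end{proof}

\subsection{The nearly optimal signings}

Let $u_1,\ldots,u_d$ be independent uniform vertices. For a nonempty family $\mathcal F\subseteq\Omega$, define its width by
\[
 w(\mathcal F)=\E\max_{\sigma\in\mathcal F}\sum_{i\le d}\sigma_{u_i},
\]
where the expectation is over the $u_i$ only. The width is nonnegative and increases with $\mathcal F$. Put
\[
 \mathcal N_s(\Pi,t)=\{\sigma\in\Omega:H_t(\sigma)\ge\max_\Omega H_t-s\},\qquad
 \omega(\Pi,t)=w(\mathcal N_{32d})+w(-\mathcal N_{32d}).
\]

\begin{lemma}\label{lem:width}
We have $\E\,\omega(\Pi,t)=O(d^{7/8})$.
\end{lemma}

\begin{proof}
Take the $u_i$ independent of $(\Pi,t)$ and fix $\epsilon=\pm1$. Put
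\[
 P_i(\sigma)=\epsilon\lambda\sum_{j\le i}\sigma_{u_j},\qquad F_i=\max_\Omega(H_t+P_i),
\]
and let $\pi^i$ attain $F_i$. For $i<d$, form $X_\pm$ with $P=P_i$ and $u=u_{i+1}$. Then $F_i=\max\{X_+,X_-\}$ and $F_{i+1}=\max\{X_++\epsilon\lambda,X_--\epsilon\lambda\}$. If $|X_+-X_-|>2\lambda$, the same sign attains both maxima. In every case $F_{i+1}-F_i\le\lambda$. Hence
\[
 F_{i+1}-F_i\le\epsilon\lambda\,\pi^i_{u_{i+1}}+2\lambda\,\mathbf 1\{|X_+-X_-|\le2\lambda\}.
\]
The first term has mean zero, since $\pi^i$ is balanced and independent of $u_{i+1}$. For the second, condition on $u_1,\ldots,u_{i+1}$ and apply Lemma~\ref{lem:gap}; the event $u_{i+1}\in W$ has probability $o(1)$. Summing gives $\E(F_d-F_0)=O(\lambda d^{7/8})$.

Every $\sigma\in\mathcal N_{32d}$ satisfies $P_d(\sigma)\le F_d-F_0+32d$. Dividing by $\lambda$, we obtain
\[
 \E\,w(\epsilon\mathcal N_{32d})\le O(d^{7/8})+32d/\lambda=O(d^{7/8}).\qedhere
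\]
\end{proof}

The next lemma is a form of the bounded-differences inequality that retains the binomial rate.

\begin{lemma}\label{lem:tail}
For every nonempty $\mathcal F\subseteq\Omega$ and $0<r<1$,
\[
 \Pr\Bigl(\max_{\sigma\in\mathcal F}\sum_{i\le d}\sigma_{u_i}\ge w(\mathcal F)+rd\Bigr)\le e^{-dI(r)}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the maximum, and let $M_i$ be the maximum with the $i$th summand omitted. Then $|M-M_i|\le1$. A maximizer for $M_i$ is balanced and does not depend on $u_i$, so $M-M_i$ has nonnegative mean given the other vertices. Put
\[
 V_i=\E[M-M_i\mid u_1,\ldots,u_i],\qquad\mu_i=\E[V_i\mid u_1,\ldots,u_{i-1}].
\]
Thus $|V_i|\le1$ and $\mu_i\ge0$, and the martingale differences of $M$ are $V_i-\mu_i$. For $\beta\ge0$, convexity and $\tanh\beta\le\beta$ give
\[
 \E[e^{\beta(V_i-\mu_i)}\mid u_1,\ldots,u_{i-1}]
 \le e^{-\beta\mu_i}(\cosh\beta+\mu_i\sinh\beta)
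 \le e^{-\beta\mu_i}(1+\beta\mu_i)\cosh\beta\le\cosh\beta.
\]
Apply Markov's inequality and use $I(r)=\sup_{\beta\ge0}(\beta r-\log\cosh\beta)$.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
Let $\sigma$ maximize $H_t$ on $\Omega$ for the pairing $\Pi$. We claim that, uniformly in $v\in V$,
\begin{equation}\label{eq:onevertex}
 \Pr\bigl(|h_v(\sigma)|\ge\omega(\Pi,t)+rd\bigr)\le2e^{-dI(r)}+o(1).
\end{equation}
Let $z_1,\ldots,z_d$ be the points of $v$. Generate $\Pi$ from a uniform pairing $\Pi'$ by successively forcing $\{z_i,a_i\}$, where the $a_i$ are independent and $a_i$ is uniform among the points other than $z_i$. Each step preserves uniformity. With probability $1-O_d(1/n)$ the $a_i$ are distinct and lie outside $v$, and then $\bar z_i=a_i$ in $\Pi$ for every $i$. We can therefore couple the neighbours of $v$ in $\Pi$, with failure probability $O_d(1/n)$, to independent uniform vertices $u_1,\ldots,u_d$ that are independent of $(\Pi',t)$.

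The functions $H_t$ for $\Pi$ and $\Pi'$ differ by at most $8d$. Thus $\mathcal F=\mathcal N_{16d}(\Pi',t)$ satisfies
\[
 \sigma\in\mathcal F\subseteq\mathcal N_{32d}(\Pi,t),
\]
and so $w(\pm\mathcal F)\le\omega(\Pi,t)$. When the coupling succeeds, $|h_v(\sigma)|=|\sum_i\sigma_{u_i}|$. The event in \eqref{eq:onevertex} then implies the event in Lemma~\ref{lem:tail} for $\mathcal F$ or for $-\mathcal F$. These families are independent of the $u_i$, which proves the claim.

By Lemma~\ref{lem:width}, we can choose $C_1$ so that $\omega\le C_1d^{7/8}$ with probability at least $1/2$. By \eqref{eq:onevertex} and Markov's inequality, with probability at least $3/4$ at most $(8e^{-dI(r)}+o(1))n$ vertices have $|h_v(\sigma)|\ge\omega+rd$. Every field is at most $d$, and $Q(\sigma)\ge\bis(\Pi)-6d^2$ because $|H_t-H|\le6d^2$. Hence, with probability at least $1/4$,
\[
 \bis(\Pi)-\max_{\tau\in\Omega}\Bigl\{Q(\tau)-\sum_v(h_v(\tau)-\theta)_+\Bigr\}\le(8de^{-dI(r)}+o(1))n.
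\]
The left side is a Lipschitz function of $\Pi$ alone. It is therefore a.a.s.\ at most $9de^{-dI(r)}n$, also after conditioning on simplicity.
\end{proof}

\section{The cost of large local fields}\label{sec:lower}

For the lower bounds, we penalize large fields on an independent set and show that the optimizer cannot avoid the penalty. Put $\bar q=(d+\rho)/2$, and let $Y_d$ be a sum of $d$ independent uniform signs.

\begin{proposition}\label{prop:lower}
Fix $d\ge3$ and $\Lambda\ge0$. Suppose that, in the pairing model,
\begin{equation}\label{eq:soft}
 \E\max_{\tau\in\{-1,1\}^V}\{H(\tau)-\Lambda|\tau(V)|\}\le\E\max_\Omega H+o(n).
\end{equation}
Then a.a.s.
\[
 2c(G_{n,d})-q^*(G_{n,d})\ge\frac1{13d}\,\E(Y_d-\bar q-4\Lambda)_+.
\]
\end{proposition}

\begin{proof}
Fix a set $B$ of $\lfloor n/(4d)\rfloor$ vertices. Let $U$ consist of the vertices of $B$ with no point paired into $B$. Then $U$ spans no edge or loop. Each vertex of $B$ lies in $U$ with probability at least $3/4$, and $|U|$ is Lipschitz, so a.a.s.\ $|U|\ge n/(6d)$. For an arbitrary signing $\tau$, put
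\[
 \Gamma(\tau)=H(\tau)-\Lambda|\tau(V)|-\frac12\sum_{v\in U}(h_v(\tau)-\bar q)_+,
\]
and let $\Delta=\max_\Omega H-\max_\tau\Gamma(\tau)$. A switching affects the fields and the membership in $U$ of at most four vertices, so $\Delta$ is Lipschitz.

\paragraph{Comparison with the loss.}
Suppose the graph is simple and the spectral event holds, so that $q^*\le2c\le\bar q$. Let $\sigma\in\Omega$ attain $q^*$, and put $T=\{v\in U:h_v(\sigma)>\bar q\}$. Since $\sigma_T^\top A\sigma_T=0$, equation~\eqref{eq:flip} gives
\[
 Q(\sigma)-\sum_{v\in T}h_v(\sigma)\ge q^*(n/2-|T|)\ge q^*n/2-\bar q|T|.
\]
Consequently
\[
 \Gamma(\sigma)\ge H(\sigma)-2\sum_{v\in T}(h_v(\sigma)-\bar q)\ge q^*n-dn/2.
\]
As $\max_\Omega H=2cn-dn/2$, we obtain $(2c-q^*)n\ge\Delta$. It remains to bound $\E\Delta$ from below.

\paragraph{The field at one vertex.}
Condition on the pairs inside $B$, assuming $|U|\ge n/(6d)$. Let $U_0$ be the first $\lceil\sqrt n\rceil$ vertices of $U$. Form $\widetilde\Gamma$ from $\Gamma$ by deleting the terms of $H$ from pairs meeting $U_0$ and the penalties at $U_0$. Then $|\widetilde\Gamma-\Gamma|=O_d(\sqrt n)$. Let $\tau^*$ maximize $\widetilde\Gamma$. For $v\in U\setminus U_0$, write
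\[
 \widetilde\Gamma(\tau)=\Gamma_v(\tau)+\psi(h_v(\tau)),\qquad\psi(h)=h-\tfrac12(h-\bar q)_+.
\]
Since $U$ is independent, $\Gamma_v$ is determined by the pairs not meeting $U_0\cup\{v\}$. It depends on $\tau_v$ only through $\Lambda|\tau(V)|$.

Condition also on these pairs, and let $\tau^0$ maximize $\Gamma_v$. The points of $U_0\cup\{v\}$ are matched uniformly to $d(|U_0|+1)$ available points. At least half of the available points have the same sign $s$ under $\tau^0$. Let $X$ be $s$ times the sum of $\tau^0$ over the partners of the points of $v$. As $|U_0|\to\infty$, we can couple $X$ with $Y_d$ so that $X\ge Y_d$ with probability $1-o(1)$.

Resetting $\tau^0_v$ to $-s$ gives $v$ the field $X$ and lowers $\Gamma_v$ by at most $2\Lambda$. Hence
\[
 \max\Gamma_v+\psi(h_v(\tau^*))\ge\widetilde\Gamma(\tau^*)\ge\max\Gamma_v-2\Lambda+\psi(X).
\]
The slope of $\psi$ is at least $1/2$, so $h_v(\tau^*)\ge X-4\Lambda$. It follows that the conditional mean of $(h_v(\tau^*)-\bar q)_+$ is at least $\E(Y_d-\bar q-4\Lambda)_+-o(1)$.

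\paragraph{Summing the penalties.}
We have
\[
 \max\Gamma\le H(\tau^*)-\Lambda|\tau^*(V)|-\frac12\sum_{v\in U\setminus U_0}(h_v(\tau^*)-\bar q)_++O_d(\sqrt n).
\]
The event $|U|<n/(6d)$ contributes $o(n)$ to expectations. Thus \eqref{eq:soft} gives
\[
 \E\Delta\ge\frac n{12d}\,\E(Y_d-\bar q-4\Lambda)_+-o(n).
\]
Concentration of $\Delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main:loss}]
Lemma~\ref{lem:rebalance} gives \eqref{eq:soft} with $\Lambda=2\sqrt d$, and then $\bar q+4\Lambda\le d/2+9\sqrt d$. Let $k$ be the least integer of the parity of $d$ with $k\ge d/2+9\sqrt d+1$. For large $d$,
\[
 \E(Y_d-\bar q-4\Lambda)_+\ge\Pr(Y_d=k)\ge\frac{e^{-dI(k/d)}}{d+1}=e^{-\kappa d-O(\sqrt d)}.
\]
This proves the large-degree bound.

Aronow and Lopatto \cite[Theorem~1.1]{AL} proved that, for every fixed $d$, the expected maximum cut and the expected maximum bisection of $G_{n,d}$ differ by $o(n)$. Both parameters are Lipschitz, so the same holds in the pairing model. This is \eqref{eq:soft} with $\Lambda=0$. Since $\bar q<d$ for every $d\ge3$, we may take $\delta_d=(d-\bar q)2^{-d}/(13d)$.
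\end{proof}

\section{Equality of the two thresholds}\label{sec:threshold}

By Theorem~\ref{main:loss}, the thresholds can differ at a large degree only when $2b_d$ is exponentially close to an integer. To show that this is rare, we prove that $b_d-d/4$ increases at a polynomial rate. We use Lyons's bound $b_d\ge d/4+\sqrt d/\pi$ \cite[Theorem~4.1]{LY}, in the form recorded in \cite[Lemma~2.7]{J}.

\subsection{Adding a five-regular graph}

\begin{lemma}\label{lem:star}
Fix a large $d$, and let $M$ be a deterministic multigraph on $V$ with at most $n$ edges. Put $f=Q_\Pi+Q_M$. Let $M'$ consist of the five edges $uu_i$, where $u,u_1,\ldots,u_5$ are independent uniform vertices, independent of $\Pi$. For all sufficiently large $n$, uniformly in $M$,
\[
 \E\bigl[\max_\Omega(f+Q_{M'})-\max_\Omega f\bigr]\ge\frac52+g,\qquad g=\frac{4^{-5}}{5\sqrt d}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ maximize $f$ on $\Omega$. Then $\E Q_\Pi(\sigma)\ge\E\bis(\Pi)-n\ge(d+\sqrt d)n/4$. Thus $\sigma$ cuts a uniform pair of $\Pi$ with probability at least $1/2+1/(2\sqrt d)$. Let $F$ be the set of vertices $v$ for which some $\tau\in\Omega$ satisfies
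\begin{equation}\label{eq:witness}
 f(\tau)\ge f(\sigma)-4,\qquad\tau^\top\sigma\ge0,\qquad\tau_v\ne\sigma_v.
\end{equation}

Choose a uniform ordered pair $(x,z)$ of distinct points, and obtain $\Pi'$ from $\Pi$ by forcing $\{x,z\}$. Then $\Pi'$ is uniform and independent of $x$, so $\{x,z\}$ is a uniform pair of $\Pi'$. The maximizer $\sigma'$ of $Q_{\Pi'}+Q_M$ therefore separates $x$ and $z$ with probability at least $1/2+1/(2\sqrt d)$. The signing $\sigma$ separates them with probability $1/2+o(1)$. Hence $\sigma_x\sigma_z\ne\sigma'_x\sigma'_z$ with probability at least $1/(2\sqrt d)-o(1)$.

A switching changes each cut by at most two, so one of $\pm\sigma'$ satisfies the first two conditions of \eqref{eq:witness}. When the products differ, it also satisfies the third at the vertex of $x$ or of $z$. Each of these vertices is uniform and independent of $\Pi$. It follows that $\E|F|\ge n/(5\sqrt d)$ for large $n$.

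Suppose that $u\in F$, and fix $\tau$ satisfying \eqref{eq:witness} at $u$. Since both signings are balanced, $(n+\tau^\top\sigma)/4\ge n/4$ vertices $v$ have $\sigma_v=\tau_v=\sigma_u$. With probability at least $4^{-5}$, all the $u_i$ are among them. Then $Q_{M'}(\sigma)=0$ and $Q_{M'}(\tau)=5$, so
\[
 \max_\Omega(f+Q_{M'})\ge f(\sigma)+Q_{M'}(\sigma)+1.
\]
The same inequality without the final $1$ always holds, and $\E Q_{M'}(\sigma)=5/2$. Taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:increment}
There is an absolute constant $\gamma>0$ such that $b_{d+5}\ge b_d+5/4+\gamma/d$ for all sufficiently large $d$.
\end{lemma}

\begin{proof}
Let $\Pi_5$ be a uniform five-regular pairing on $V$, independent of $\Pi$, and fix $0<\alpha<1/10$. Expose part of $\Pi_5$ in $\lfloor\alpha n\rfloor$ steps. At each step, choose uniformly a vertex with no exposed point and expose the pairs at its five points. Let $M_i$ be the multigraph exposed after $i$ steps, with $e(M_i)$ edges, and put
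\[
 \Psi_i=\max_\Omega(Q_\Pi+Q_{M_i})-e(M_i)/2.
\]
At most $6\alpha n$ vertices and $10\alpha n$ points are ever used. Given the past of the exposure, the next step can therefore be coupled to the star $M'$ of Lemma~\ref{lem:star} with failure probability $O(\alpha)$, independently of $\Pi$. Since $|\Psi_{i+1}-\Psi_i|\le5$, that lemma gives
\[
 \E(\Psi_{i+1}-\Psi_i)\ge g-O(\alpha).
\]

Let $\sigma$ attain the last maximum. The $N\ge4n$ unexposed points of $\Pi_5$ are matched uniformly, and their signs have sum at most $10\alpha n$ in absolute value. If $N_\pm$ of them have sign $\pm1$, the expected number of their pairs cut by $\sigma$ is
\[
 \frac{N_+N_-}{N-1}\ge\frac N4-O(\alpha^2n).
\]
The number of exposed pairs is $(5n-N)/2$. Hence
\[
 \E\bis(\Pi\cup\Pi_5)\ge\E\bis(\Pi)+\bigl(5/4+\alpha g-O(\alpha^2)-o(1)\bigr)n.
\]
Taking $\alpha$ to be a small absolute multiple of $g$ makes $\alpha g-O(\alpha^2)\ge\gamma/d$.

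The union is simple with probability bounded away from zero \cite[proof of Lemma~4.14]{W}. Conditional on this event, it has the same a.a.s.\ properties as $G_{n,d+5}$ \cite[Corollary~4.17]{W}. Applying concentration to each pairing in turn shows that $\bis(\Pi\cup\Pi_5)$ is a.a.s.\ within $o(n)$ of its mean. That mean is therefore $(b_{d+5}+o(1))n$, and the lemma follows.
\end{proof}

\subsection{Counting the exceptional degrees}

\begin{proof}[Proof of Theorem~\ref{main:threshold}]
Discard a bounded number of small degrees, and recall from \eqref{eq:ell} the a.a.s.\ upper bound $\ell_d$ on the loss. Call $d$ exceptional if there is an integer $k_d$ with
\[
 k_d\le4b_d-d\le k_d+2\ell_d.
\]
By \eqref{eq:crange}, $0\le k_d<2\sqrt d$. Suppose that $d<d'$ are exceptional and congruent modulo five. Lemma~\ref{lem:increment} gives
\[
 4b_{d'}-d'\ge4b_d-d+4\gamma/d'>k_d+2\ell_{d'},
\]
so $k_{d'}>k_d$. Each residue class thus contains at most $2\sqrt D+1$ exceptional degrees up to $D$.

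Now let $d$ be non-exceptional and put $p=\lceil d/2-b_d\rceil$. By \eqref{eq:crange}, $1\le p<d/2$. We have $4b_d-d\ge d-4p$, so the difference exceeds $2\ell_d$. Therefore
\[
 d-2p+\ell_d<2b_d<d-2p+2.
\]
Since $c(G_{n,d})\to b_d$ in probability, a.a.s.
\[
 d-2p<q^*(G_{n,d})\le2c(G_{n,d})<d-2p+2.
\]
By Lemma~\ref{lem:criterion}, a.a.s.\ $p_{\rm or}(G_{n,d})=p=\lceil d/2-c(G_{n,d})\rceil$. Hence $p^*(d)=p_{\rm bis}(d)=p$.
\end{proof}

\section{Remaining questions}

Jafari \cite[Conjecture~7.1]{J} conjectured that $\phi(G_{n,d})$ converges in probability at each fixed degree. For large odd $d$, Theorem~\ref{main:flow} confines it a.a.s.\ to a deterministic interval of length $e^{-\kappa d+O(d^{7/8})}$. It does not prove convergence.

A large degree with $p^*(d)\ne p_{\rm bis}(d)$ must have $2b_d$ within $\ell_d$ of an integer. As $\sum_d\ell_d$ converges, we expect only finitely many such coincidences.

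\begin{conjecture}
For all sufficiently large $d$, we have $p^*(d)=p_{\rm bis}(d)$.
\end{conjecture}

\section*{AI disclosure}
This paper, including its proofs, was written by an AI model.

\end{document}
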